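\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
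\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[A short proof of the Kirillov homeomorphism]
{A short proof of the Kirillov homeomorphism for locally compact nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Echterhoff and Kl\"uver which identifies the
primitive ideal space of a nilpotent Lie pair with its space of coadjoint quasi-orbits.
Their regularity and dualizability assumptions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short proof of the main result of Echterhoff and Kl\"uver
\cite{EK}, who used Kirillov's orbit method to compute the primitive ideal spaces of many
nilpotent locally compact groups. Their framework was designed to unify the theories for
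\begin{enumerate}
\item simply connected nilpotent real Lie groups (the bijection is due to Kirillov
\cite{Kir} and its bicontinuity to Brown \cite{Bro}; for other proofs see \cite{Joy,LL});
\item unipotent $p$-adic groups (see Moore \cite{Moo}, and Boyarchenko and Sabitova
\cite{BS}, whose short proof of bicontinuity depends on compact open subgroups);
\item Howe's quasi-$p$ groups of class less than $p$ (see \cite{How});
\item countable nilpotent groups which are divisible and torsion free (see \cite{CMP}).
\end{enumerate}
The common notion is that of a nilpotent $k$-Lie pair $(G,\fg)$, which we recall in
\S\ref{sec-pairs}. After identifying $G$ with $\fg$ by the exponential map, it amounts to
one locally compact space with two group laws, namely the addition of a nilpotent Lie
algebra and its Campbell-Hausdorff product. Every $f$ in the Pontrjagin dual
$\widehat\fg$ has \emph{admissible polarizations} $\fr$ (Definition \ref{def-pol}), among
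which are the standard polarizations of \cite{EK}. The restriction $f|_\fr$ is a character
of $R=\exp(\fr)$, and we put
$$\pi_{f,\fr}:=\ind_R^G(f|_\fr).$$
Let $\widehat\fg/\!\sim$ be the quotient space of $\widehat\fg$ in which two points are
identified if their coadjoint orbits have the same closure. We shall prove:

\begin{theorem}\label{thm-main}
Let $(G,\fg)$ be any nilpotent $k$-Lie pair. Then each $\pi_{f,\fr}$ is irreducible, its
kernel $P_f\subseteq C^*(G)$ does not depend on $\fr$, and
$$\tilde\kappa:\widehat\fg/\!\sim\;\to\Prim(C^*(G));\quad [f]\mapsto P_f$$
is a well defined homeomorphism.
\end{theorem}

This contains \cite[Theorems 1.1 and 1.2]{EK}; see Remark \ref{rem-EK}. There the pair is
assumed to be dualizable, and injectivity and openness are obtained only if it is also
\emph{regular}, that is, if $\fh+\fs$ is closed whenever $\fh,\fs$ are closed subalgebras
with $[\fh,\fs]\subseteq\fh$. We derive the theorem from the following description of weak
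containment in monomial representations. Here $\widehat\fg$ is written multiplicatively and
$\fs^\perp$ is the annihilator of $\fs$.

\begin{theorem}\label{thm-compare}
Let $(G,\fg)$ be a nilpotent $k$-Lie pair. For $i\in I$ let $f_i\in\widehat\fg$, and let
$\fs_i=\log(S_i)$ be a closed subalgebra such that $f_i$ is trivial on $[\fs_i,\fs_i]$.
Then, for every $f\in\widehat\fg$ with admissible polarization $\fr$,
$$\pi_{f,\fr}\prec\{\ind_{S_i}^G(f_i|_{\fs_i}):i\in I\}
\quad\Longleftrightarrow\quad
f\in\overline{\textstyle\bigcup_{i\in I}G\cdot(f_i\fs_i^\perp)}.$$
\end{theorem}

The right hand side is itself a weak containment, obtained by inducing the same characters
and their conjugates to the abelian group $(\fg,+)$. We therefore run a single induction,
along the polarization of the one fixed element $f$, in which each step applies verbatim to
both group laws. Independence of the polarization, continuity, injectivity and openness
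then all follow at once. In \cite{EK} independence and continuity have separate proofs, and
openness is obtained by Joy's method \cite{Joy}, which follows the chains of subgroups
attached to all members of a sequence $(f_n)$. We do not need the subgroup $C^*$-algebra
and the continuity of restriction to varying subgroups on which that method rests. We also
dispense with the separate theory of two-step groups, Gootman's theorem on restrictions to
normal subgroups, and the inversion of the Campbell-Hausdorff formula. The one additional
ingredient is Proposition \ref{prop-local}, which comes from the Schur test, polynomial
growth and a weak-$*$ limit.

Several ideas are borrowed. The reduction step of \S\ref{sec-pairs} and the arguments for
Lemmas \ref{lem-Howe}, \ref{lem-irred} and \ref{lem-exhaust} are adapted from Howe
\cite{How} and from \cite{EK}. Lemma \ref{lem-limit} is a special case of a theorem of Fell
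\cite{Fel3}. The spectral radius argument in Lemma \ref{lem-norm} is Hulanicki's
\cite{Hul}, and averaging over an amenable subgroup to compute a quotient norm goes back to
Reiter \cite{Rei}. Estimates for monomial representations of real nilpotent groups were
used for a related purpose by Hebisch \cite{Heb}, and Proposition \ref{prop-local} is close
in spirit to the spectral continuity theorems for amenable groupoids in \cite{BBN}.

We collect the standard facts we use in \S\ref{sec-prel} and prove Proposition
\ref{prop-local} in \S\ref{sec-local}. Lie pairs and polarizations are treated in
\S\ref{sec-pairs}, and both theorems are proved in \S\ref{sec-main}. In
\S\ref{sec-example} we show that regularity fails for some very natural groups.

\section{Some preliminaries on weak containment}\label{sec-prel}

In this section and the next, $G$ is a second countable nilpotent locally compact group.
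Representations are unitary and nonzero, and characters are continuous homomorphisms into
$\TT$. A representation $\pi$ is weakly contained in a set $\Sigma$ of representations,
written $\pi\prec\Sigma$, if $\ker\pi\supseteq\bigcap_{\sigma\in\Sigma}\ker\sigma$ in
$C^*(G)$. Equivalently, $\|\pi(b)\|\le\sup_{\sigma\in\Sigma}\|\sigma(b)\|$ for all
$b=b^*\in C_c(G)$, where $\sup\emptyset=0$. Mutual weak containment is denoted by $\sim$.
Every $\pi$ is weakly equivalent to a set of irreducible representations, and a
representation weakly contained in one character is a multiple of it. For characters of an
abelian group, $\prec$ is the closure relation of the dual group (see \cite{Dix}). If
$\rho$ is a function on a subgroup $S$, we write $x\cdot\rho$ for the function
$y\mapsto\rho(x^{-1}yx)$ on $xSx^{-1}$.

\begin{remark}\label{rem-facts}
We shall use the following classical facts, in which $S$ and $N$ are closed subgroups of
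$G$ and $N$ is normal.
\\
{\bf (a)} $G$ has polynomial growth \cite{Gui}, so the Haar measure satisfies
$|K^n|^{1/n}\to1$ for every compact neighbourhood $K$ of $e$. Moreover $G$ is unimodular
and amenable. Thus there are probability densities $u_n\in L^1(G)$ with
$\|u_n(\,\cdot\,x)-u_n\|_1\to0$ for all $x\in G$ (see \cite{Rei}).
\\
{\bf (b)} Induction can be done in stages, is compatible with automorphisms, and satisfies
$\ind_S^G(\pi|_S\otimes\rho)\cong\pi\otimes\ind_S^G\rho$. Induction, restriction and tensor
products preserve weak containment \cite{Fel1,Fel2}. We use these rules without comment.
\\
{\bf (c)} By amenability, $\pi\prec\ind_S^G(\pi|_S)$ (see \cite[Theorem 5.1]{Gre}).
\\
{\bf (d)} $(\ind_N^G\rho)|_N\sim\{x\cdot\rho:x\in G\}$ (see \cite{Fel1}).
\\
{\bf (e)} If $G/N$ is abelian, a group $D$ of characters of $G/N$ which separates points is
dense in $\widehat{G/N}$. Hence
$\ind_N^G(\pi|_N)\cong\lambda_{G/N}\otimes\pi\sim\{\gamma\otimes\pi:\gamma\in D\}$, where
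$\lambda_{G/N}$ is the regular representation.
\\
{\bf (f)} If $\rho$ is irreducible, only the scalars commute both with $\ind_N^G\rho$ and
with multiplication by $C_0(G/N)$. This is part of Mackey's imprimitivity theorem (see
\cite[Chapter 6]{Fol}).
\end{remark}

A \emph{partial character} of $G$ is a character $\chi$ of a closed subgroup $S$, its
\emph{domain}. We write $\ind^G\chi$ for $\ind_S^G\chi$, and
$\ind^GY=\{\ind^G\chi:\chi\in Y\}$ for a set $Y$ of partial characters. We always normalize
the invariant measure on $G/S$ by Weil's formula $\int_G=\int_{G/S}\int_S$. Then
$\ind^G\chi$ acts by left translation on the functions $\xi$ with
$\xi(xs)=\overline{\chi(s)}\xi(x)$ and $|\xi|\in L^2(G/S)$. For $b\in L^1(G)$ put
$$b_\chi(x):=\int_Sb(xs)\chi(s)\,ds.$$
The $b_\chi$ with $b\in C_c(G)$ are dense in the space of $\ind^G\chi$, and for
$a,b\in C_c(G)$ we have
\begin{equation}\label{eq-GNS}
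(\ind^G\chi)(a)\,b_\chi=(a*b)_\chi,\qquad
\|b_\chi\|_2^2=\int_S(b^**b)(s)\chi(s)\,ds.
\end{equation}
If $\chi$ extends a $G$-invariant character $\psi$ of a closed normal subgroup $Z$, then
$(\ind^G\chi)|_Z=\psi\cdot1$, since $\xi(z^{-1}x)=\psi(x^{-1}zx)\xi(x)$.

Closed sets $\Gamma_n\subseteq G\times\TT$ \emph{converge} to $\Gamma$ if every point of
$\Gamma$ is the limit of a sequence $g_n\in\Gamma_n$, and every cluster point of any
sequence $g_n\in\Gamma_n$ lies in $\Gamma$. Each sequence of closed subgroups has a
subsequence converging to a closed subgroup \cite[Ch.~VIII, \S5]{Bou}. For partial
characters we write $\chi_n\to\chi$ if the graphs converge, and $\overline Y$ denotes the
set of partial characters which are limits of sequences in $Y$.

\begin{lemma}\label{lem-limit}
If $\chi\in\overline Y$, then $\ind^G\chi\prec\ind^GY$.
\end{lemma}

\begin{proof}
Let $Y\ni\chi_n\to\chi$, with graphs $\Gamma_n\to\Gamma$. Fix an open neighbourhood $V$ of
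the identity and $0\le u\in C_c(G\times\TT)$ with $u\ge1$ on $V^{-1}V$. Let $\mu_n$ be the
Haar measure of $\Gamma_n$ with $\mu_n(u)=1$. By left invariance $\mu_n(gV)\le1$ for all
$g\in G\times\TT$, so we may assume that $\mu_n\to\mu$ vaguely. Then $\mu(u)=1$, and
$\Gamma_n\to\Gamma$ implies that $\mu$ is supported in $\Gamma$ and left $\Gamma$-invariant.
So $\mu$ is a Haar measure of $\Gamma$. With the corresponding measures on the domains,
\eqref{eq-GNS} gives $\|b_{\chi_n}\|_2\to\|b_\chi\|_2$ for all $b\in C_c(G)$. Hence the
inequality $\|(a*b)_{\chi_n}\|_2\le C\|b_{\chi_n}\|_2$, with
$C=\sup_n\|(\ind^G\chi_n)(a)\|$, passes to the limit, and $\|(\ind^G\chi)(a)\|\le C$.
\end{proof}

\section{A localization principle for monomial representations}\label{sec-local}

Let $Y$ be a $G$-invariant set of partial characters, and let $\psi$ be a $G$-invariant
character of a closed normal subgroup $Z$. For $\chi\in\overline Y$ with domain $S$, there
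is at most one character of $\overline{SZ}$ which extends both $\chi$ and $\psi$. We denote
by $Y_\psi$ the set of all these common extensions. It is $G$-invariant, and it may be
empty.

\begin{proposition}\label{prop-local}
If $\pi$ is a representation of $G$ with $\pi|_Z=\psi\cdot1$, then
$$\pi\prec\ind^GY\quad\Longleftrightarrow\quad\pi\prec\ind^GY_\psi.$$
\end{proposition}

For the proof we express weak containment in terms of bounded functions. Let $B_\chi$ be
the set of all $\eta$ in the unit ball of $L^\infty(G)$ with $\eta(\,\cdot\,s)=\chi(s)\eta$
for all $s$ in the domain $S$ of $\chi$. For $\eta\in B_\chi$ and $b\in L^1(G)$, the
formulas of Fubini and Weil give $\int_Gb\eta=\int_{G/S}b_\chi\eta$. The choice
$\eta=\overline{\operatorname{sgn}b_\chi}$ shows that
$$\|b\|_Y:=\sup_{\chi\in Y}\int_{G/S}|b_\chi|
=\sup\Big\{\Big|\int_Gb\eta\,\Big|:\chi\in Y,\ \eta\in B_\chi\Big\}\le\|b\|_1.$$
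As $Y$ is invariant, $\bigcup_{\chi\in Y}B_\chi$ is stable under left and right
translations. Therefore
\begin{equation}\label{eq-transl}
\|\mu*b*\nu\|_Y\le\|b\|_Y\quad\text{for all measures $\mu,\nu$ of norm at most one.}
\end{equation}

\begin{lemma}\label{lem-norm}
A representation $\pi$ of $G$ is weakly contained in $\ind^GY$ if and only if
$\|\pi(b)\|\le\|b\|_Y$ for all $b=b^*\in L^1(G)$.
\end{lemma}

\begin{proof}
By density we need only consider $b=b^*\in C_c(G)$. Let $\chi\in Y$ have domain $S$. Then
$(\ind^G\chi)(b)$ is given by integration over $G/S$ against the hermitian kernel
$$k(x,y)=\int_Sb(xsy^{-1})\chi(s)\,ds=(b*\delta_y)_\chi(x).$$
By \eqref{eq-transl} we have $\int_{G/S}|k(\,\cdot\,,y)|\le\|b\|_Y$ for all $y$. The Schur
test gives $\|(\ind^G\chi)(b)\|\le\|b\|_Y$, so the condition is necessary.

Conversely, put $C=\sup_{\chi\in Y}\|(\ind^G\chi)(b)\|$, and let $K$ be a compact
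neighbourhood of $e$ which supports $b$. For $\chi\in Y$, the function
$(b^{*n})_\chi=(\ind^G\chi)(b)^{n-1}b_\chi$ vanishes outside $K^nS$, and
$\|b_\chi\|_2^2\le|S\cap K^2|\,\|b\|_2^2$ by \eqref{eq-GNS}. The Cauchy-Schwarz inequality
and Weil's formula give
$$\int_{G/S}|(b^{*n})_\chi|
\le|K^nS/S|^{1/2}\,|S\cap K^2|^{1/2}\,C^{n-1}\|b\|_2
\le|K^{n+2}|^{1/2}\,C^{n-1}\|b\|_2,$$
where the three volumes are taken in $G/S$, $S$ and $G$. If the condition holds, then
$$\|\pi(b)\|^n=\|\pi(b^{*n})\|\le\|b^{*n}\|_Y\le|K^{n+2}|^{1/2}\,C^{n-1}\|b\|_2.$$
Taking $n$th roots and using Remark \ref{rem-facts}(a), we get $\|\pi(b)\|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
If $\omega\in Y_\psi$ extends $\chi\in\overline Y$, then
$\ind^G\omega\prec\ind^G\chi\prec\ind^GY$ by Remark \ref{rem-facts}(c) and Lemma
\ref{lem-limit}. This proves ``$\Leftarrow$''.

Now let $\pi\prec\ind^GY$, and let $b=b^*\in L^1(G)$ with $\pi(b)\neq0$. By Lemma
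\ref{lem-norm} it suffices to show that $\|\pi(b)\|\le\|b\|_{Y_\psi}$. Choose
$u_n\in L^1(Z)$ as in Remark \ref{rem-facts}(a), and regard
$\nu_n=u_n\overline\psi\,dz$ as a measure on $G$. Since $\pi(\nu_n)=1$, the lemma and
\eqref{eq-transl} give
$$\|\pi(b)\|=\|\pi(\nu_n*b*\nu_n^*)\|\le\|\nu_n*b\|_Y.$$
So there are $\chi_n\in Y$ and $\xi_n\in B_{\chi_n}$ such that
$\eta_n:=\int_Z\xi_n(z\,\cdot\,)\,d\nu_n(z)\in B_{\chi_n}$ satisfies
$|\int_Gb\eta_n|\ge\|\pi(b)\|-\frac1n$. For $w\in Z$ we also have
\begin{equation}\label{eq-almost}
\|\eta_n(w\,\cdot\,)-\psi(w)\eta_n\|_\infty\le\|u_n(\,\cdot\,w^{-1})-u_n\|_1\to0.
\end{equation}
Along a subsequence, $\eta_n$ converges weak-$*$ to some $\eta$, and the graphs of the
$\chi_n$ converge to a closed subgroup $\Gamma$. Then $|\int_Gb\eta|\ge\|\pi(b)\|>0$. As
$\eta\ne0$, the closed subgroup
$$\Delta:=\{(g,t)\in G\times\TT:\eta(\,\cdot\,g)=t\eta\}$$
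projects injectively to $G$. Since $\TT$ is compact, $\Delta$ is the graph of a partial
character.

We claim that $\Delta$ contains $\Gamma$ and the graph of $\psi$. If
$(s_n,\chi_n(s_n))\to(g,t)$, the identity $\eta_n(\,\cdot\,s_n)=\chi_n(s_n)\eta_n$ passes to
the weak-$*$ limit, because translation is norm continuous in $L^1(G)$. Thus
$\Gamma\subseteq\Delta$. Next, by \eqref{eq-almost} and Fubini's theorem, almost every
$x\in G$ satisfies $\eta(wx)=\psi(w)\eta(x)$ for almost all $w\in Z$. Substituting
$xwx^{-1}$ for $w$ turns this into $\eta(xw)=\psi(w)\eta(x)$. By Fubini again,
$(w,\psi(w))\in\Delta$ for almost all $w$, and so for all $w$, as $\Delta$ is closed.

It follows that $\Gamma$ is the graph of some $\chi\in\overline Y$, that $\chi$ and $\psi$
have a common extension $\omega\in Y_\psi$, and that $\eta\in B_\omega$. Hence
$\|\pi(b)\|\le|\int_Gb\eta|\le\|b\|_{Y_\psi}$.
\end{proof}

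\section{Lie pairs and Howe's reduction}\label{sec-pairs}

\begin{definition}[{see \cite[\S4]{EK}}]
Put $\Lambda_k=\ZZ[\frac1{k!}]$ for $k\in\NN$ and $\Lambda_\infty=\QQ$. A \emph{nilpotent
$k$-Lie pair} $(G,\fg)$ consists of a second countable locally compact group $G$, a
nilpotent topological Lie ring $\fg$ of class at most $k$ whose additive group is a
$\Lambda_k$-module, and a homeomorphism $\exp:\fg\to G$ under which the product of $G$ is
given by the Campbell-Hausdorff formula. Subalgebras and ideals are required to be
$\Lambda_k$-submodules.
\end{definition}

From now on we identify $G$ with $\fg$, and we write $xy$ and $x+y$ for the two group laws.
A subalgebra $\fs$ is a subgroup for both, and we denote it by the capital letter $S$ when
we think of it as a subgroup of $G$. Scalars from $\Lambda_k$ act continuously, by the open
mapping theorem, so closures of subalgebras and ideals are subalgebras and ideals. The
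Campbell-Hausdorff formula gives
\begin{equation}\label{eq-Ad}
xyx^{-1}=\textstyle\sum_{n\ge0}\frac1{n!}\ad(x)^ny.
\end{equation}
The formula also descends to the quotient by any ideal $\fj$, closed or not. So $\fj$ is
normal in $G$ and $x\fj=x+\fj$. Moreover $xy\equiv x+y$ modulo $\fj$ whenever
$[x,y]\in\fj$.

\begin{lemma}\label{lem-char}
Let $\fs$ be a closed subalgebra. The characters of $S$ are precisely the characters of
$(\fs,+)$ which are trivial on $[\fs,\fs]$.
\end{lemma}

\begin{proof}
The two laws agree on $\fs/[\fs,\fs]$, so we only have to show that a character $\chi$ of
$S$ is trivial on $[\fs,\fs]$. Put $\fs^1=\fs$ and $\fs^{j+1}=[\fs,\fs^j]$, and suppose that
$\chi$ is trivial on $\fs^{j+1}$ for some $j\ge2$. Modulo $\fs^{j+1}$, sums in $\fs^j$ agree
with products, and $xyx^{-1}\equiv[x,y]+y\equiv[x,y]y$ for $x\in\fs$, $y\in\fs^{j-1}$. So
$\chi$ is trivial on $\fs^j$, and we conclude by downward induction.
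\end{proof}

\begin{definition}
A \emph{reduction} $(\fa,\psi)$ consists of a closed ideal $\fa$ and an additive character
$\psi$ of the ideal $\fz:=\overline{[\fg,\fa]}$ which is trivial on $[\fa,\fa]$ and on
$[\fg,\fz]$. Given a reduction, we put
$$\gamma_a(x):=\psi([a,x])\quad(a\in\fa,\ x\in\fg),\qquad
\fn:=\bigcap_{a\in\fa}\ker\gamma_a.$$
\end{definition}

\begin{remark}\label{rem-red}
The set $\fn$ is a closed $\Lambda_k$-submodule, as $[a,\lambda x]=[\lambda a,x]$. It
contains $\fa$, and by the Jacobi identity it contains $[\fg,\fg]$. So $\fn$ is an ideal,
and the $\gamma_a$ form a group of characters of the abelian group $G/N=\fg/\fn$ which
separates points. By Lemma \ref{lem-char} and \eqref{eq-Ad}, $\psi$ is a $G$-invariant
character of $Z$. Modulo the ideal $[\fg,\fz]$ we have
$axa^{-1}\equiv[a,x]+x\equiv[a,x]x$. Hence every representation $\sigma$ \emph{of $G$ or of
$(\fg,+)$} with $\sigma|_\fz=\psi\cdot1$ satisfies
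\begin{equation}\label{eq-twist}
\sigma(axa^{-1})=\gamma_a(x)\sigma(x)\qquad(a\in\fa,\ x\in\fg).
\end{equation}
\end{remark}

\begin{definition}\label{def-pol}
Let $f\in\widehat\fg$. If $f$ is trivial on $[\fg,\fg]$, we call $\fg$ an \emph{admissible
polarization of length $0$} for $f$. We call $\fr$ an \emph{admissible polarization of
length $m+1$} for $f$ if there is a reduction $(\fa,\psi)$ with $f|_\fz=\psi$ such that, in
the pair $(N,\fn)$, the algebra $\fr$ is an admissible polarization of length $m$ for
$f|_\fn$.
\end{definition}

By induction on the length, $f$ is trivial on $[\fr,\fr]$, and $\fr$ contains every $x$ such
that $f$ is trivial on $[x,\fg]$. Applied to $f|_\fn$, the latter shows that
$\fz\subseteq\fa\subseteq\fr$. So $\pi_{f,\fr}=\ind^G(f|_\fr)$ is defined, and in positive
length
\begin{equation}\label{eq-stages}
\pi_{f,\fr}\cong\ind_N^G\pi_{f|_\fn,\fr},\qquad \pi_{f,\fr}|_Z=\psi\cdot1.
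\end{equation}

Let $\theta$ be a representation of $G$ or of $(\fg,+)$. Since the sum of two ideals equals
their product, there is a largest ideal $\fj_\theta$ on which $\theta$ is trivial, and it is
closed. Let $c(\theta)$ be the nilpotence class of $\fg/\fj_\theta$.

\begin{lemma}[cf.\ \cite{How}]\label{lem-Howe}
If $\theta$ is irreducible and $c(\theta)\ge2$, then there is a reduction $(\fa,\psi)$ with
$\theta|_\fz=\psi\cdot1$ and $c(\theta|_\fn)<c(\theta)$. In particular, every
$f\in\widehat\fg$ has an admissible polarization.
\end{lemma}

\begin{proof}
Put $\fj=\fj_\theta$ and $c=c(\theta)$. Let $\fc$ be the second term of the ascending central
series of $\fg/\fj$, and let $\fa/\fj$ be a maximal abelian subalgebra of $\fc$. It is closed
and contains the center, so $\fa$ is a closed ideal. Both $[\fa,\fa]$ and $[\fg,\fz]$ lie in
$\fj$. By Schur's lemma and Lemma \ref{lem-char}, $\theta|_\fz=\psi\cdot1$ for an additive
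character $\psi$, and $(\fa,\psi)$ is a reduction.

For $x\in\fn$, the set $[x,\fa]+\fj$ is an ideal on which $\theta$ is trivial, so
$[x,\fa]\subseteq\fj$. Thus $\fn/\fj$ is the centralizer of $\fa/\fj$, and by maximality
$(\fn/\fj)\cap\fc=\fa/\fj$. Iterated brackets of $c-1$ elements of $\fn/\fj$ lie in this
intersection, which is central in $\fn/\fj$. So $\fn/\fj$ has class less than $c$. The last
assertion follows by induction on $c(f)$.
\end{proof}

\begin{remark}\label{rem-EK}
In \cite{EK} the parameter space is $\fg^*=\Hom(\fg,\fm)$ with the compact-open topology,
where $\fm$ is a second countable locally compact $\Lambda_k$-module with a character
$\epsilon$. Dualizability requires that $\ker\epsilon$ contains no nonzero submodule and
that $\ell\mapsto f=\epsilon\circ\ell$ is a bijection $\fg^*\to\widehat\fg$. This map is
$G$-equivariant, and as a continuous isomorphism of Polish groups it is a homeomorphism. A
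submodule of $\fg$ lies in $\ker\ell$ if and only if it lies in $\ker f$. Each step in the
construction of a standard polarization \cite[\S5]{EK} starts from an ideal
$\fj\subseteq\ker\ell$ such that $\ell$ is faithful on the center of $\fg/\fj$. Since
nonzero ideals meet the center, $\fj=\fj_f$. The step then passes to the algebra $\fn$ of
the above proof. Hence standard polarizations are admissible, and our $\tilde\kappa$ is the
Kirillov-orbit map of \cite{EK}.
\end{remark}

\begin{lemma}\label{lem-irred}
If $\fr$ is an admissible polarization for $f$, then $\pi_{f,\fr}$ is irreducible and
$f\fr^\perp\subseteq\overline{G\cdot f}$.
\end{lemma}

\begin{proof}
Both claims are trivial in length $0$. Otherwise let $(\fa,\psi)$ be the first reduction,
and assume them for $f|_\fn$. By \eqref{eq-Ad} we have $f(x^{-1}ax)=f(a)\gamma_a(x)$ for
$a\in\fa$ and $x\in G$. As $\fa\subseteq\fr$, it follows that $\pi_{f,\fr}(a)$ is
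multiplication by $f(a)\gamma_a$. The $\gamma_a$ are dense in $\widehat{G/N}$. So an
operator which commutes with $\pi_{f,\fr}$ commutes with multiplication by all characters of
$G/N$, and hence, taking Fourier transforms, with $C_0(G/N)$. It is scalar by
\eqref{eq-stages} and Remark \ref{rem-facts}(f).

Every element of $\Omega=\overline{G\cdot f}$ extends $\psi$. By \eqref{eq-twist}, $\Omega$
is stable under multiplication by the $\gamma_a$, hence by $\fn^\perp$. So $\Omega$ is the
full preimage of a closed $N$-invariant subset of $\widehat\fn=\widehat\fg/\fn^\perp$. This
subset contains $f|_\fn$, so by assumption it contains every extension of $f|_\fr$ to $\fn$.
Thus $f\fr^\perp\subseteq\Omega$.
\end{proof}

\begin{lemma}\label{lem-exhaust}
Every representation $\pi$ of $G$ is weakly equivalent to a set of representations of the
form $\pi_{f,\fr}$.
\end{lemma}

\begin{proof}
We use induction on $c(\pi)$. Representations weakly contained in $\pi$ are trivial on
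$\fj_\pi$, so we may assume that $\pi$ is irreducible. If $c(\pi)\le1$, then $\pi$ is a
character and Lemma \ref{lem-char} applies. Otherwise take a reduction as in Lemma
\ref{lem-Howe}. By \eqref{eq-twist} we have $\gamma_a\otimes\pi\cong\pi$, so
$\pi\sim\ind_N^G(\pi|_N)$ by Remark \ref{rem-facts}(e). By induction,
$\pi|_N\sim\{\pi_{h_i,\fr_i}:i\in I\}$ with $h_i\in\widehat\fn$.

Each $\pi_{h_i,\fr_i}$ equals $\psi\cdot1$ on $Z$. So $\xi(z^{-1})=\psi(z)\xi(e)$ for all
$z\in Z$ and all continuous $\xi$ in its space. Taking $\xi$ with $\xi(e)=1$ and with small
support modulo $R_i$, we see that $Z\subseteq R_i$ and $h_i|_\fz=\psi$. Hence $\fr_i$ is
admissible for any extension $f_i\in\widehat\fg$ of $h_i$, and
$\pi\sim\{\pi_{f_i,\fr_i}:i\in I\}$ by \eqref{eq-stages}.
\end{proof}

\section{Bijectivity and bicontinuity of the Kirillov-orbit map}\label{sec-main}

We call a partial character of $G$ \emph{exponentiable} if its domain is a subalgebra. By
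Lemma \ref{lem-char} it is then also a partial character of $(\fg,+)$, so it can be induced
to either group. We first check that the construction of \S\ref{sec-local} does not
distinguish between the two.

\begin{lemma}\label{lem-same}
Let $Y$ be a $G$-invariant set of exponentiable partial characters. Let $\fz$ be a closed
ideal, and let $\psi\in\widehat\fz$ be trivial on $[\fg,\fz]$. Then $Y_\psi$ is the same set
whether it is formed in $G$ or in $(\fg,+)$, and its elements are exponentiable.
\end{lemma}

\begin{proof}
Convergence of graphs depends only on the topology. A limit of graphs of elements of $Y$ is
a subgroup for both laws, and its projection to $\fg$ is a subalgebra, because $\TT$ is
compact and the Lie operations are continuous. So $\overline Y$ is the same for both groups
and consists of exponentiable partial characters. If $\chi\in\overline Y$ has domain $\fs$,
then $\ft:=\overline{SZ}=\overline{\fs+\fz}$ is a subalgebra. An additive character of $\ft$
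which extends $\chi$ and $\psi$ is trivial on
$[\ft,\ft]\subseteq\overline{[\fs,\fs]+[\fg,\fz]}$. Now apply Lemma \ref{lem-char} to $\ft$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
We show that every $G$-invariant set $Y$ of exponentiable partial characters satisfies
\begin{equation}\label{eq-compare}
\pi_{f,\fr}\prec\ind^GY\quad\Longleftrightarrow\quad f\prec\ind^{\fg}Y.
\end{equation}
The theorem is the case where $Y$ consists of all conjugates of the $f_i|_{\fs_i}$, because
$\ind^\fg(h|_\fs)\sim h\fs^\perp$ for $h\in\widehat\fg$, by Remark \ref{rem-facts}(e).

We use induction on the length of $\fr$. In length $0$ we apply Proposition
\ref{prop-local} and Lemma \ref{lem-same} with $\fz=\fg$ and $\psi=f$. Then
$Y_\psi\subseteq\{f\}$, and each side of \eqref{eq-compare} says that $Y_\psi$ is not empty.

In positive length let $(\fa,\psi)$ be the first reduction. Let $Y'$ be the set of all
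restrictions $\chi|_{\fs\cap\fn}$, where $\chi\in Y_\psi$ and $\fs$ is the domain of $\chi$.
This is a $G$-invariant set of exponentiable partial characters of $N$. Let
$(H,M,\tau,\rho)$ stand for either of
$$\big(G,\ N,\ \pi_{f,\fr},\ \pi_{f|_\fn,\fr}\big)\qquad\text{and}\qquad
\big((\fg,+),\ (\fn,+),\ f,\ f|_\fn\big).$$
We claim that in both cases
$$\tau\prec\ind^HY\iff\tau\prec\ind^HY_\psi\iff\tau\prec\ind^HY'\iff\rho\prec\ind^MY'.$$
By the induction hypothesis the two versions of the last condition are equivalent, so the
claim will prove \eqref{eq-compare}.

The first equivalence is Proposition \ref{prop-local}. For the second, let $\chi\in Y_\psi$
have domain $\fs$, and let $a\in\fa$. The map $x\mapsto axa^{-1}$ is an automorphism of $H$,
and $\sigma=\ind^H\chi$ equals $\psi\cdot1$ on $\fz$. So \eqref{eq-twist} gives
$$\ind^H(\gamma_a|_\fs\,\chi)\cong\gamma_a\otimes\sigma=a^{-1}\cdot\sigma
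\cong\ind^H(a^{-1}\cdot\chi).$$
The $\gamma_a|_\fs$ separate the points of $\fs/(\fs\cap\fn)$. Applying Remark
\ref{rem-facts}(e) to $\fs$ and inducing to $H$, we get
$$\ind^H(\chi|_{\fs\cap\fn})\sim\{\ind^H(a^{-1}\cdot\chi):a\in\fa\}.$$
As $Y_\psi$ is $G$-invariant, it follows that $\ind^HY'\sim\ind^HY_\psi$.

For the third equivalence, note that $\rho\prec\tau|_M$ and $\tau\prec\ind_M^H\rho$, by
\eqref{eq-stages} and Remark \ref{rem-facts}(c),(d). Also $(\ind^HY')|_M\sim\ind^MY'$, by
Remark \ref{rem-facts}(d) and the invariance of $Y'$. So ``$\Rightarrow$'' follows by
restricting to $M$, and ``$\Leftarrow$'' by inducing to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The $\pi_{f,\fr}$ are irreducible by Lemma \ref{lem-irred}. The same lemma and Theorem
\ref{thm-compare} show that, for any choice of admissible polarizations,
$\pi_{f,\fr}\prec\{\pi_{f_i,\fr_i}:i\in I\}$ if and only if
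$f\in\overline{\bigcup_iG\cdot f_i}$. In particular $P_f=\ker\pi_{f,\fr}$ does not depend on
$\fr$. Writing $P_F=\bigcap_{h\in F}P_h$ for $F\subseteq\widehat\fg$, we thus have
\begin{equation}\label{eq-closure}
P_f\supseteq P_F\quad\Longleftrightarrow\quad f\in\overline{G\cdot F}.
\end{equation}
For one-point sets $F$ this shows that $\tilde\kappa$ is well defined and injective. The
closed subsets of $\widehat\fg/\!\sim$ correspond to the closed invariant subsets of
$\widehat\fg$. So \eqref{eq-closure} says that $\tilde\kappa$ matches the two closure
operations, and $\tilde\kappa$ is a homeomorphism onto its image.

Surjectivity follows from the usual Baire category argument. Let $P$ be a primitive ideal
and $\Omega=\{f:P_f\supseteq P\}$. Then $P=P_\Omega$ by Lemma \ref{lem-exhaust}, so $\Omega$
is nonempty, and it is closed and invariant by \eqref{eq-closure}. For a nonempty relatively
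open set $U\subseteq\Omega$ we have $P=P_{G\cdot U}\cap P_{\Omega\setminus G\cdot U}$. By
\eqref{eq-closure} the second ideal differs from $P$. Since primitive ideals are prime,
$P=P_{G\cdot U}$, and so $G\cdot U$ is dense in $\Omega$, again by \eqref{eq-closure}. Letting
$U$ run through a countable base, Baire's theorem gives $f\in\Omega$ with
$\overline{G\cdot f}=\Omega$. Then $P_f=P_\Omega=P$.
\end{proof}

\section{An example}\label{sec-example}

\begin{example}
Let $K=\FF_p((t))$, and let $\fg\ne0$ be a finite dimensional nilpotent Lie algebra over $K$
of class less than $p$. With the Campbell-Hausdorff product it gives a nilpotent
$(p-1)$-Lie pair $(G,\fg)$. Identify a central line of $\fg$ with $K$, and consider
$$\fh=\operatorname{span}_{\FF_p}\{t^{-n}:n\ge1\},\qquad
\fs=\operatorname{span}_{\FF_p}\{t^{-n}+t^{n-1}:n\ge1\}.$$
These central ideals meet the open subgroup $\FF_p[[t]]$ of $K$ trivially, so they are
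discrete and closed. But $\fh+\fs=\FF_p[t,t^{-1}]$ is a proper dense subgroup of $K$. Thus
$(G,\fg)$ is never regular. In particular quasi-$p$ groups need not be regular, contrary to
what is stated in \cite[\S8]{EK}. Theorem \ref{thm-main} shows that the Kirillov-orbit map
is nevertheless a homeomorphism for these groups, as asserted there.
\end{example}

\end{document}
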